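# The complete symmetry algebra of the Kalnins–Kress–Miller system in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Kress and Miller constructed seven independent symmetries of a Schrödinger operator on a non-conformally-flat 4-manifold. We study all differential operators that commute with its $n$-dimensional version. For every value of the parameters we find the exact number of independent symmetries. In the maximally superintegrable case, with generic couplings, we give a basis of the symmetries of each order and prove that the full symmetry algebra closes polynomially on finitely many generators.

## 1. Results

Let $n\ge2$, $d=n-1$, $k_0=1$ and $k_1,\dots,k_d>0$. Put
$$\kappa_i=\frac{k_i}{k_{i-1}},\qquad \rho_i=r\prod_{1\le j<i}\sin k_j\theta_j,\qquad ds^2=dr^2+\sum_{i=1}^d\rho_i^2\,d\theta_i^2 .$$
For $n\geq 4$ and $k_1\ne k_2$ this metric is not conformally flat, since its coordinate sectional curvatures satisfy $K_{01}+K_{23}-K_{02}-K_{13}=(k_2^2-k_1^2)/\rho_2^2$. For complex constants $\omega,a_1,\dots,a_n,c_1,\dots,c_d$, let
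$$H=-\nabla^2+\omega^2r^2+\sum_{i=1}^d\frac{k_i^2(a_i^2-\frac14)}{\rho_i^2\cos^2k_i\theta_i}+\frac{k_d^2(a_n^2-\frac14)}{\rho_n^2}+\sum_{i=1}^d\frac{c_i}{\rho_i^2}.\tag{1}$$
The last sum is the *quantum correction*. Define
$$c_i^*=\tfrac14(d-i)^2(k_i^2-k_{i-1}^2).$$

Fix any open coordinate box $U$ in the region $r>0$, $0<k_i\theta_i<\pi/2$. A *symmetry* is a differential operator of any order, with smooth complex coefficients on $U$, that commutes with $H$. Let $\mathcal S$ be the algebra of all symmetries. It contains the commuting second-order separation operators $M_0=H,M_1,\dots,M_d$ of §2. Write $Z=\mathbb C[M_0,\dots,M_d]$. We call symmetries *independent* if their ordered monomials are linearly independent.

### Previous results

For $n=2$ and $c_1=0$, (1) is the Tremblay–Turbiner–Winternitz (TTW) system [2]. Its quantum superintegrability for rational $k_1$ was proved in [4], and a polynomially closed algebra of ladder symmetries was constructed in [5]. For recent work on these algebras at integer $k_1$, see [8, 9]. For the classical TTW system, rationality is known to be necessary [7].

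For $n=4$ and rational $k_i$, the classical system is maximally superintegrable [3]. The main theorem of [1] is that the quantum system is too when $c=c^*$. That paper remarks that the construction extends to higher dimensions. It shows that its method needs the correction, but does not exclude other symmetries of the uncorrected operator. Corrections that preserve second-order symmetries are studied in [10].

The paper [1] finds only some polynomially closed subalgebras. It conjectures that, apart from special cases, the symmetry algebra does not close polynomially. For related Kepler–Coulomb systems, [6] obtains closure after multiplication by polynomials in the separation operators. I know of no earlier determination of all symmetries of this family.

### New results

**Theorem A (all parameters).** Let $R$ be the set of $i\in\{1,\dots,d\}$ with $c_i=c_i^*$ and $\kappa_i\in\mathbb Q$. If $a_d,a_n$ both lie in $\frac12+\mathbb Z$, omit the rationality condition for $i=d$. Then the maximal number of independent symmetries is exactly
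$$n+|R|.$$
This number is attained by symmetries with functionally independent principal symbols, and it is the Gelfand–Kirillov dimension of $\mathcal S$.

Thus $c^*$ is the only correction of the form (1) that permits $2n-1$ independent symmetries. In particular, **the uncorrected operator is never maximally superintegrable when the metric is curved**, because $c^*=0$ forces $k_1=\dots=k_{n-2}=1$.

For the next two theorems assume that $c=c^*$, that $\kappa_i=p_i/q_i$ with $p_i,q_i$ coprime positive integers, and that
$$\omega\neq0,\qquad 2a_i\notin\mathbb Z\quad(1\le i\le n),\qquad a_d\pm a_n\notin\mathbb Z.\tag{G}$$
With the convention $q_0m_0=p_nm_n=0$, put
$$\Lambda=\{m\in\mathbb Z^d:\ q_im_i\equiv p_{i+1}m_{i+1}\ (\mathrm{mod}\ 2)\ \text{ for }0\le i\le d\},\qquad \Lambda_+=\Lambda\cap\mathbb Z_{\ge0}^d .$$
For $m\in\Lambda_+$ put $\operatorname{supp}m=\{i:m_i>0\}$ and
$$\Delta(m)=\sum_{i=0}^d\max(q_im_i,\,p_{i+1}m_{i+1})-\sum_{i=1}^dm_i\ \ \ge\ \max_i m_i .$$

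**Theorem B (all symmetries).** The algebra $\mathcal S$ is a free right $Z$-module. It has an explicit basis $Y_{m,I}$, indexed by $m\in\Lambda_+$ and $I\subseteq\operatorname{supp}m$, with $\operatorname{ord}Y_{m,I}=\Delta(m)+|I|$. The operators $Y_{m,I}M_0^{\beta_0}\cdots M_d^{\beta_d}$ of order at most $N$ form a basis of the space $\mathcal S_{\le N}$ of symmetries of order at most $N$. Hence
$$\sum_N\dim(\mathcal S_{\le N}/\mathcal S_{\le N-1})\,\zeta^N=\frac1{(1-\zeta^2)^n}\sum_{m\in\Lambda_+}(1+\zeta)^{|\operatorname{supp}m|}\,\zeta^{\Delta(m)}.\tag{2}$$

Let $\mathcal S_i$ be the algebra of symmetries that commute with every $M_j$, $j\ne i$. Each of the generators constructed in [1] lies in some $\mathcal S_i$.

**Theorem C (closure).**

1. There is a finite set of symmetries such that every element of $\mathcal S_{\le N}$ is a linear combination of ordered monomials in them of total order at most $N$. In particular, their commutators close polynomially. The algebra $\mathcal S$ is Noetherian and finitely presented.
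2. For $n\ge3$, the span of the ordered products $\mathcal S_1\mathcal S_2\cdots\mathcal S_d$ is not closed under commutators.

So the non-closure conjectured in [1] fails for the algebra of all symmetries. It holds if one allows only ordered polynomials in the ladder symmetries.

**Examples**, all under (G).

* For TTW with $k_1=p/q$, we have $\Lambda=2\mathbb Z$. The least order of a symmetry outside $Z$ is exactly $\Delta(2)=2(p+q-1)$.
* For the example $(k_1,k_2,k_3)=(2,1,1)$ of [1], the point $m=(1,1,0)$ gives a symmetry of order 3. It is not in the algebra generated by the operators of [1], which involves only $m\in2\mathbb Z^3$.
* For $n=3$ and $k_1=k_2=1$, formula (2) gives $6,4,21,56$ in orders $2,3,4,6$. These agree with the classical dimensions in [11].

The normal form in §2 and the ladder method in §5 come from [4, 5, 6]. Formula (2) has the shape of the monopole formula [12], and the leading-term and cone arguments of §7 are modelled on [13]. No result of [12, 13] is used.

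## 2. Normal form and weights

Put $x_0=r$, $x_i=k_i\theta_i$ and $\gamma_i=(c_i-c_i^*)/k_i^2$. Conjugate $H$ by $r^{d/2}\prod_i(\sin x_i)^{(d-i)/2}$, using
$$\sin^\nu x\,(\partial^2+2\nu\cot x\,\partial)\sin^{-\nu}x=\partial^2-\frac{\nu(\nu-1)}{\sin^2x}+\nu^2$$
and its radial analogue. Then $H$ becomes $M_0$, where
$$M_i=-\partial_i^2+V_i(x_i,B_i),\qquad B_i=\kappa_{i+1}^2M_{i+1}\ \ (i<d),\qquad B_d=a_n^2,$$
$$V_0(x,B)=\omega^2x^2+\frac{B-\frac14}{x^2},\qquad V_i(x,B)=\gamma_i+\frac{a_i^2-\frac14}{\cos^2x}+\frac{B-\frac14}{\sin^2x}\quad(i\ge1).$$
The $M_i$ commute. Their principal symbols are an invertible triangular linear transform of the squared momenta. Hence each element of the algebra $D$ of differential operators on $U$ is uniquely a finite sum
$$\sum u_{\alpha\beta}(x)\,\partial^\alpha M^\beta,\qquad \alpha\in\{0,1\}^n,\quad\beta\in\mathbb Z_{\ge0}^n,$$
and its order is the largest $|\alpha|+2|\beta|$ that occurs.

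Let $P=\mathbb C[E,\lambda_1,\dots,\lambda_d]$, with fraction field $K$. Embed $Z$ in $P$ by $M_0\mapsto E$ and $M_i\mapsto\lambda_i^2$. We also write $E=\lambda_0^2$. Set $A_i=\kappa_{i+1}\lambda_{i+1}$ for $i<d$, and $A_d=a_n$.

Consider the left $D$-module $\mathcal M=D\otimes_ZK$ and its element $\Psi=1\otimes1$. Elements of $\mathcal M$ are uniquely $\sum_\alpha u_\alpha\partial^\alpha\Psi$ with $u_\alpha\in C^\infty(U)\otimes K$, and
$$\partial_i^2\Psi=Q_i\Psi,\qquad Q_i=V_i(x_i,A_i^2)-\lambda_i^2 .$$
Call an element *polynomial* if every $u_\alpha$ lies in $C^\infty(U)\otimes P$. Its *degree* is $\max(|\alpha|+\deg u_\alpha)$, where $\deg\lambda_i=1$ and $\deg E=2$.

The map $X\mapsto X\Psi$ identifies $D$ with the polynomial elements that are even in each $\lambda_i$. It takes order to degree. Moreover, $X\in\mathcal S$ if and only if $M_0X\Psi=EX\Psi$.

For $s\in\mathbb C^d$, with $s_0=0$, define the *weight space*
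$$\mathcal M_s=\{\Phi\in\mathcal M:\ M_i\Phi=(\lambda_i+s_i)^2\Phi\ \text{ for }0\le i\le d\}.$$
For $\Phi\in\mathcal M_s$ and $\Phi'=\sum_jh_j(E,\lambda)X_j\Psi$, put $\Phi'\circ\Phi=\sum_j h_j(E,\lambda+s)X_j\Phi$. This is well defined, and
$$(X\Psi)\circ\Phi=X\Phi,\qquad \mathcal M_{s'}\circ\mathcal M_s\subseteq\mathcal M_{s+s'}.\tag{3}$$

## 3. Every symmetry is a sum of weight vectors

Fix $i$ and drop it from $x_i,\lambda_i,A_i,B_i,V_i$. Put $u=x$ if $i=0$, and $u=\tan x$ otherwise. Let
$$\mathcal R=\mathbb C[x,u,u^{-1}],\qquad \mathcal R_s=e^{\mathrm isx}\mathcal R+e^{-\mathrm isx}\mathcal R .$$

**Lemma 1.** Suppose $\Phi\in\mathcal M$ and $M_i\Phi=(\lambda+s)^2\Phi$, where $s\in\mathbb C$, and $s=0$ if $i=0$.

(a) The coefficients of $\Phi$ are finite sums of functions in $\mathcal R_s$ times quantities independent of $x$.

(b) If $i<d$, then $\Phi$ is killed by a product of distinct factors $B-(A+t)^2$ with $t\in\mathbb Z$.

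*Proof.* Clear denominators. Let $\mathcal N\subset\mathcal M$ consist of the elements whose normal form involves none of $x,\partial_x,\lambda$. It is stable under $B$. We can write $\Phi$ symbolically as $f\psi+g\psi'$, where
$$\psi''=(V(x,A^2)-\lambda^2)\psi\tag{4}$$
and $f,g$ are polynomials in $\lambda$ whose coefficients are smooth $\mathcal N$-valued functions of $x$. The hypothesis reads
$$-\Phi''+V(x,B)\Phi=(\lambda+s)^2\Phi.\tag{5}$$
This is a pair of identities for $f,g$, so it remains true when $\psi$ is replaced by any formal solution of (4). If $\psi_\pm$ are two such solutions with Wronskian $W$, and $\Phi_\pm=f\psi_\pm+g\psi_\pm'$, then
$$Wf=\psi_-'\Phi_+-\psi_+'\Phi_-,\qquad Wg=\psi_+\Phi_--\psi_-\Phi_+.\tag{6}$$

(a) Treat $B$ as an indeterminate. Define $w=1+\sum_{j\ge1}w_jk^{-2j}$ recursively by
$$w^2=1+k^{-2}\big(w^{1/2}(w^{-1/2})''-V(x,B)\big).$$
The potential is an even Laurent polynomial in $u$, and $\partial_x$ reverses parity in $u$. So $w_j\in\mathbb C[u^{\pm2},B]$, and $w_j$ has a primitive in $\mathcal R[B]$. Thus
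$$\chi(k,B)=w^{-1/2}\exp\Big(\mathrm ik\int w\,dx\Big)=e^{\mathrm ikx}\big(1+O(k^{-1})\big)$$
is a formal solution of $-\chi''+V\chi=k^2\chi$ whose series coefficients lie in $\mathcal R[B]$.

Every $\mathcal N$-valued solution of the form $e^{\mathrm ikx}\sum_{j\le J}\phi_j(x)k^j$ equals $\chi(k,B)C$ for some $C\in\mathcal N((k^{-1}))$. Indeed, the equation gives $\phi_J'=0$, so we can subtract $\chi(k,B)\phi_Jk^J$ and repeat.

Now take $\psi_\pm=\chi(\pm\lambda,A^2)$, for which $W=-2\mathrm i\lambda$. By the preceding paragraph, $\Phi_\pm=\chi(\pm(\lambda+s),B)C_\pm$. By (6), the coefficient of each power of $\lambda$ in $f$ and $g$ lies in $\mathcal R_s\otimes\mathcal N$.

(b) By (a), $f$ and $g$ have Laurent expansions at $x=0$. Since $A$ is an indeterminate, (4) has Frobenius solutions $\psi_\pm=x^{1/2\pm A}(1+O(x))$ with coefficients in $\mathbb C(A)[\lambda]$, and $W=-2A$. Write $\Phi_\pm=x^{1/2\pm A}\sum_{j\ge j_0}\phi_jx^j$.

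Equation (5) expresses $(B-(A\pm j)^2)\phi_j$ as a combination of earlier $\phi_l$, with coefficients polynomial in $B$ and $\lambda$. By induction, $\prod_{l=j_0}^j(B-(A\pm l)^2)$ kills $\phi_j$. These factors are distinct. So $\phi_j\in\mathcal N'[\lambda]$, where
$$\mathcal N'=\bigoplus_{t\in\mathbb Z}\ker\big(B-(A+t)^2\big)\subseteq\mathcal N .$$
By (6), all Laurent coefficients of $f,g$ lie in $\mathcal N'[\lambda]$. Laurent expansion is injective on $\mathcal R_s$, so $f,g\in\mathcal R_s\otimes\mathcal N'[\lambda]$. ∎

Apply (b) successively for $i=0,\dots,d-1$. The projections onto eigenspaces are polynomials in $B_i$, so they preserve the earlier eigenvalue equations. We obtain
$$\ker(M_0-E)=\bigoplus_{s:\ \kappa_is_i\in\mathbb Z\ \text{for all }i}\mathcal M_s.\tag{7}$$

For such an $s$, put $t_i=\kappa_{i+1}s_{i+1}$ for $i<d$, and $t_d=0$. Let $Q_i^s$ be $Q_i$ with $(\lambda_i,A_i)$ replaced by $(\lambda_i+s_i,A_i+t_i)$. Let $\mathcal H_i$ be the space of operators $f+g\partial_i$, with $f,g\in\mathcal R_{s_i}\otimes K$, that take solutions of $\psi''=Q_i\psi$ to solutions of $\psi''=Q_i^s\psi$.

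The weight equations are equivalent to the separated equations $\partial_i^2\Phi=Q_i^s\Phi$. By Lemma 1(a), applied in each variable, $\Phi\in\mathcal M_s$ is a finite sum of products of one-variable operators applied to $\Psi$. Each separated equation acts on one tensor factor. Therefore
$$\mathcal M_s\cong\mathcal H_0\otimes_K\cdots\otimes_K\mathcal H_d.\tag{8}$$
Also $\dim_K\mathcal H_i\le4$. Indeed, independent elements stay independent at generic numerical values of the parameters, and $f+g\partial$ is determined by the map it induces between the two solution spaces.

## 4. Selection rules

**Lemma 2.** Suppose $\mathcal H_i\ne0$.

(a) If $i\ge1$, then $\gamma_is_i=0$.

(b) If $i\ge1$, then $s_i\in\mathbb Z$ and $\dim\mathcal H_i=1$, except possibly when $i=d$ and $a_d,a_n\in\frac12+\mathbb Z$. Under (G), $s_i+t_i$ is even.

(c) If $i=0$ and $\omega\ne0$, then $t_0$ is even and $\dim\mathcal H_0=1$.

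*Proof.* Drop the index $i$. In (a) and (b), give $E,\lambda_1,\dots,\lambda_d$ very general complex values. Let $L,L'$ be the source and target solution spaces on the upper half of the $x$-plane. Put $\mu^2=\lambda^2-\gamma$ and $\mu'^2=(\lambda+s)^2-\gamma$.

(a) The potential is a holomorphic function of $e^{2\mathrm ix}$ near $0$, with value $\gamma$ there. So translation by $\pi$ has eigenvalues $e^{\pm\mathrm i\pi\mu}$ on $L$ and $e^{\pm\mathrm i\pi\mu'}$ on $L'$.

The translates of a nonzero element of $\mathcal H$ span an invariant subspace of $\operatorname{Hom}(L,L')$. By the form of $\mathcal R_s$, translation has no eigenvalues on this subspace other than $e^{\pm\mathrm i\pi s}$. Hence one of the numbers $\xi=\pm\mu\pm\mu'$ lies in $\pm s+2\mathbb Z$. It satisfies
$$\xi^4-2\xi^2(\mu^2+\mu'^2)+(\mu^2-\mu'^2)^2=0 .$$
The set $\pm s+2\mathbb Z$ is countable, so for one fixed $\xi$ this equation holds identically in $\lambda$. The coefficient of $\lambda^2$ gives $\xi^2=s^2$. The left side then equals $4\gamma s^2$.

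(b) The map $z=\cos^2x$ is a regular covering $\Omega=\mathbb C\setminus\frac\pi2\mathbb Z\to\mathbb C\setminus\{0,1\}$. Equation (4) descends to a Riemann equation with exponents $\frac14\pm\frac a2$, $\frac14\pm\frac A2$, $\pm\frac\mu2$ at $0,1,\infty$.

The monodromy of a Riemann equation is irreducible if no sum of three exponents, one from each singular point, is an integer [14, Ch. 2]. This holds here because $\mu$ is very general. The standard generators $\ell_0,\ell_1,\ell_\infty$ of $G=\pi_1(\mathbb C\setminus\{0,1\})$ have traces
$$2\mathrm i\cos\pi a,\qquad 2\mathrm i\cos\pi A,\qquad 2\cos\pi\mu\ne0 .$$

The normal subgroup $\Gamma=\pi_1(\Omega)$ contains $\ell_0^2$ and $\ell_1^2$. Suppose it acts reducibly on $L$. By Clifford's theorem there are two cases.

* $\Gamma$ acts by scalars. Neither $\ell_0$ nor $\ell_1$ is scalar, since $G$ acts irreducibly. Their squares are scalar, so both are traceless.
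* $G$ permutes two $\Gamma$-eigenlines nontrivially. As $\ell_\infty$ has nonzero trace, it does not swap them. So $\ell_0$ and $\ell_1$ both swap them, and again both are traceless.

In either case $a,A\in\frac12+\mathbb Z$. Since $A$ is very general for $i<d$, this is the excepted case.

Otherwise $\Gamma$ acts irreducibly on $L$, and likewise on $L'$. Elements of $\mathcal H$ have single-valued coefficients on $\Omega$, so they commute with $\Gamma$. By Schur's lemma, $\operatorname{Hom}_\Gamma(L,L')$ is a line and $\dim\mathcal H=1$.

The group $G/\Gamma$ acts on this line by a character, which takes values $\epsilon_0,\epsilon_1\in\{\pm1\}$ on $\ell_0,\ell_1$. Thus $L'$ is the twist of $L$ by this character. By (a) we may take $\mu'=\mu+s$. Comparing traces gives
$$\cos\pi a=\epsilon_0\cos\pi a,\qquad \cos\pi(A+t)=\epsilon_1\cos\pi A,\qquad \cos\pi(\mu+s)=\epsilon_0\epsilon_1\cos\pi\mu .$$
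The last equation, for very general $\mu$, forces $s\in\mathbb Z$ and $(-1)^s=\epsilon_0\epsilon_1$. Under (G), the first two give $\epsilon_0=1$ and $\epsilon_1=(-1)^t$.

(c) The radial equation has the solution
$$y_A=x^{1/2+A}e^{-\omega x^2/2}\,{}_1F_1\big(\tfrac{1+A}2-\tfrac E{4\omega};\,1+A;\,\omega x^2\big).$$
For $T=f+g\partial\in\mathcal H$, the coefficients are Laurent polynomials in $x$. Comparing exponents gives $Ty_A=e(T)\,y_{A+t}$, where $e:\mathcal H\to K$ is linear. Clear denominators, so that $T$ and $e(T)$ are polynomial in $E$.

At $E_j=2\omega(2j+1+A)$, $j\geq0$, the hypergeometric factor of $y_A$ is a polynomial in $x$ with $2j$ nonzero roots. They are simple because $y_A$ solves a second-order equation. If $e(T)=0$, then $g|_{E=E_j}$ vanishes at all these roots. For large $j$ this forces $g|_{E=E_j}=0$, and then $f|_{E=E_j}=0$. Hence $T=0$. So $e$ is injective and $\dim\mathcal H=1$.

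If $t$ is odd, the hypergeometric factor of $y_{A+t}$ does not terminate at $E_j$. But there $Ty_A$ is $x^{1/2+A}e^{-\omega x^2/2}$ times a Laurent polynomial. Thus $e(T)$ vanishes at every $E_j$, and $T=0$. ∎

## 5. Ladder operators and the proof of Theorem A

Consider one separated equation, with $\lambda,A$ independent indeterminates and $\gamma=0$. An operator $f+g\partial$ takes solutions of $\psi''=Q\psi$ to solutions of $\psi''=\tilde Q\psi$ exactly when
$$2f'+g''=(\tilde Q-Q)g,\qquad f''+2g'Q+gQ'=(\tilde Q-Q)f .$$
It multiplies Wronskians by
$$\det(f+g\partial)=f(f+g')-g(f'+gQ).\tag{9}$$
Define the angular and radial *steps*
$$J(\lambda,A)=-\cos x\,\partial+\lambda\sin x+\frac{A+\frac12}{\sin x},\qquad J_0(A)=E+\frac{2(1+A)}x\,\partial-\frac{(1+A)(1+2A)}{x^2}.$$
Substitution shows that, for signs $\epsilon,\eta$, the operator $J(\epsilon\lambda,\eta A)$ shifts $(\lambda,A)$ by $(\epsilon,\eta)$. Likewise $J_0(\eta A)$ fixes $E$ and shifts $A$ by $2\eta$.

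For integers $s\equiv t\pmod 2$, let $T_{s,t}$ be the product of steps along a shortest path from $(0,0)$ to $(s,t)$, reduced to the form $f+g\partial$. In the radial case we always take $s=0$.

To compute $T_{s,t}$, assume first that $a\notin\mathbb Z$ and $\omega\ne0$. In the angular case let
$$\psi=(\cos x)^{a+1/2}(\sin x)^{A+1/2}\,{}_2F_1\big(\tfrac{1+a+A+\lambda}2,\tfrac{1+a+A-\lambda}2;\,1+a;\,\cos^2x\big).$$
In the radial case let $\psi$ be the formal solution $x^{E/(2\omega)-1/2}e^{-\omega x^2/2}(1+O(x^{-2}))$ at infinity. A bar will denote the substitution $a\mapsto-a$, respectively $\omega\mapsto-\omega$.

The solutions $\psi,\bar\psi$ are determined by their leading terms at $x=\pi/2$, respectively $\infty$, so they are even in $\lambda$ and $A$. Their Wronskian is $2a$, respectively $2\omega$. Comparing leading terms at each step shows that, in the bases $(\psi,\bar\psi)$ of the source and target,
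$$T_{s,t}=\operatorname{diag}(b_{s,t},\bar b_{s,t}),\tag{10}$$
where
$$b_{s,t}=\prod_{\epsilon,\eta=\pm1}\ \prod_{0\le j<(\epsilon s+\eta t)/2}(1+a+\epsilon\lambda+\eta A+2j)\qquad\text{(angular)},$$
$$b_{0,t}=\prod_{\eta=\pm1}\ \prod_{0\le j<\eta t/2}\big(E-2\omega(1+\eta A+2j)\big)\qquad\text{(radial)}.$$
Consequently $T_{s,t}$ does not depend on the shortest path chosen, and
$$\det T_{s,t}=b_{s,t}\bar b_{s,t}\neq0,\qquad T_{-s,t}(-\lambda,A)=T_{s,t}(\lambda,A)=T_{s,-t}(\lambda,-A).\tag{11}$$
These are polynomial identities, so they hold for all $a$ and $\omega$.

### Upper bound in Theorem A

By (7), (8) and Lemma 2, all weights of symmetries lie in the lattice $\bigoplus_{i\in R}\kappa_i^{-1}\mathbb Z e_i$. Each weight space has dimension at most $4^n$.

Fix finitely many symmetries, and let $\mathcal W_N$ be the span of the words of length at most $N$ in them. By (3), the weights occurring in $\mathcal W_N\Psi$ have size $O(N)$. So the $K$-span of $\mathcal W_N\Psi$ has dimension $h=O(N^{|R|})$.

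The functionals that evaluate a coefficient $u_\alpha$ at a point of $U$ separate the elements of $\mathcal M$. Some $h$ of them are therefore jointly injective on this span. They embed $\mathcal W_N$ in $h$ copies of the space of polynomials of degree $O(N)$ in $n$ variables. Hence
$$\dim\mathcal W_N=O(N^{n+|R|}).$$
This bounds both the Gelfand–Kirillov dimension and the number of independent symmetries.

### Lower bound in Theorem A

Let $i\in R$. We first construct a nonzero polynomial $\Phi\in\mathcal M_{se_i}$, with $s\ne0$, that is even in every $\lambda_j$, $j\ne i$.

If $\kappa_i=p/q$, take $s=2q$. Use $T_{2q,0}$ in the variable $x_i$ and $T_{0,2p}$ in the variable $x_{i-1}$. By (11), $T_{2q,0}$ is even in $A$ and $T_{0,2p}$ is even in $\lambda$. If $i>1$, substitute $\lambda_{i-1}^2-\gamma_{i-1}$ for $\lambda^2$ in $T_{0,2p}$.

If $i=d$ and $a_d,a_n\in\frac12+\mathbb Z$, take $s=2/\kappa_d$ and use $T_{0,2}$ in $x_{d-1}$ in the same way. In $x_d$, the steps $J$ and their mirror images under $x\mapsto\frac\pi2-x$ are invertible over $K$. They lead to $a=A=\frac12$, that is, to an equation $\psi''=-(\lambda+j)^2\psi$ with $j\in\mathbb Z$. There $e^{\mathrm isx}(\partial+\mathrm i(\lambda+j))$ is a nonzero operator that shifts $\lambda$ by $s$. Apply it, and then reverse the steps.

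In both cases write $\Phi=X\Psi+\lambda_iY\Psi$ with $X,Y\in D$. The weight equations say that $X$ and $Y$ commute with $M_j$ for $j\ne i$, and that
$$[M_i,X]=s^2X+2sYM_i,\qquad [M_i,Y]=2sX+s^2Y .$$
The second equation shows that $Y\ne0$, and the first gives $\operatorname{ord}X\ge\operatorname{ord}Y+1$. The second then gives $\operatorname{ord}[M_i,Y]=\operatorname{ord}Y+1$.

Call this operator $Y_i$, and let $\sigma$ denote the principal symbol. We have shown that $\{\sigma M_j,\sigma Y_i\}$ is nonzero exactly when $j=i$. All coefficients are analytic. Evaluate a linear relation among the $d\sigma M_j$ and $d\sigma Y_i$ at a generic point on the Hamiltonian vector field of $\sigma M_i$. This shows that the coefficient of $d\sigma Y_i$ is zero. The $d\sigma M_j$ are independent, so all $n+|R|$ symbols are functionally independent. In particular the operators are independent. ∎

## 6. Construction of the basis

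From now on the hypotheses of Theorem B hold. For $m\in\Lambda$, let
$$T_m=\prod_{i=0}^dT^{(i)}_{q_im_i,\ p_{i+1}m_{i+1}}\Psi,$$
where the $i$-th factor acts in $x_i$ and has parameters $(\lambda_i,A_i)$. By (7), (8) and Lemma 2,
$$\ker(M_0-E)=\bigoplus_{m\in\Lambda}K\,T_m.\tag{12}$$

**Lemma 3.** We have $\deg T_m=\sum_{i=0}^d\max(q_i|m_i|,p_{i+1}|m_{i+1}|)$. If $f\in K$ and $fT_m$ is polynomial, then $f\in P$.

*Proof.* Counting steps gives $\deg T_{s,t}\le\max(|s|,|t|)=\deg b_{s,t}$. By (9) and (11), $2\deg T_{s,t}\ge\deg\det T_{s,t}=2\deg b_{s,t}$. Degrees add over the factors, which proves the first claim.

For each factor, $b_{s,t}$ and $\bar b_{s,t}$ are coprime in $P$. For $i=0$ this follows from $\omega\neq0$. For $0<i<d$ it follows from $a_i\notin\mathbb Z$. For $i=d$, where $t=0$, it follows from $a_d,\ a_d\pm a_n\notin\mathbb Z$.

By (10), no irreducible polynomial $\pi\in P$ divides any factor of $T_m$. Since $P/(\pi)$ is a domain, $\pi$ does not divide their tensor product. ∎

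A step followed by its reverse is a scalar. By (10) this scalar is
$$a^2-(1+\epsilon\lambda+\eta A)^2\ \ \text{(angular)},\qquad E^2-4\omega^2(1+\eta A)^2\ \ \text{(radial)}.\tag{13}$$
Steps in the two diagonal directions commute, again by (10). So the product of steps along *any* path to $(s,t)$ is a polynomial multiple of $T_{s,t}$.

For an integer $j\ge0$, write $[j]=\{-j,-j+2,\dots,j\}$. In the next lemma $\lambda,A$ are again independent indeterminates.

**Lemma 4.** Let $s_*,t_*\ge0$ have equal parity, with $s_*=0$ in the radial case. There are polynomial multiples $\tilde T_{s,t}$ of $T_{s,t}$, for $(s,t)\in[s_*]\times[t_*]$, such that:

(i) $\tilde T_{s_*,t_*}=T_{s_*,t_*}$, and $\deg\tilde T_{s,t}\le\max(s_*,t_*)$;

(ii) the $\tilde T_{s,t}$ have the sign symmetries in (11);

(iii) $\tilde T_{s,t}=\tilde T_{s',t}$ when $2\lambda+s+s'=0$, and $\tilde T_{s,t}=\tilde T_{s,t'}$ when $2A+t+t'=0$.

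*Proof.* We first show that $T_{s,t}/b_{s,t}=\operatorname{diag}(1,\bar b_{s,t}/b_{s,t})$ satisfies (iii). By (13), the ratio $\bar b/b$ can be computed along any path. So it suffices to check that $b=\bar b$ for the shift from $\lambda=-j$ to $\lambda=j$, and for the shift from $A=-j$ to $A=j$.

For the first shift, $b=\prod_{l\in[j-1]}(a+l+A)(a+l-A)$, which is even in $a$. The second angular shift is the same with $\lambda$ and $A$ exchanged. For the radial shift, $b=\prod_{l\in[j-1]}(E-2\omega l)$, which is even in $\omega$.

It remains to find polynomials $C_{s,t}$ of degree at most $\max(s_*,t_*)$ that satisfy (ii) and (iii), are divisible by $b_{s,t}$, and have $C_{s_*,t_*}\in\mathbb C^\times b_{s_*,t_*}$. We then take $\tilde T_{s,t}=C_{s,t}T_{s,t}/b_{s,t}$, up to one common constant.

Let $\tau^{s,t}$ be the shift of $(\lambda,A)$ by $(s,t)$. Consider the Wilson-type difference operators
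$$\mathcal U=\sum_{\epsilon,\eta}\frac{b_{\epsilon,\eta}}{\epsilon\eta\lambda A}\tau^{\epsilon,\eta},\qquad
\mathcal V=\sum_\epsilon\frac{b_{2\epsilon,0}}{\epsilon\lambda(\epsilon\lambda+1)}(\tau^{2\epsilon,0}-1),\qquad
\mathcal V'=\sum_\eta\frac{b_{0,2\eta}}{\eta A(\eta A+1)}(\tau^{0,2\eta}-1).$$
Each commutes with the sign changes and preserves the polynomials that are even in $\lambda$ and $A$. This is because $F(\lambda+2)-F(\lambda)$ is divisible by $\lambda+1$ for even $F$, and an odd polynomial is divisible by its variable.

Put $\mathcal C=\mathcal U^{t_*}\mathcal V^{(s_*-t_*)/2}$ if $s_*\ge t_*$, and $\mathcal C=\mathcal U^{s_*}(\mathcal V')^{(t_*-s_*)/2}$ otherwise. In the radial case only $\mathcal V'$ occurs. Expand
$$\mathcal C=\sum_{s\in[s_*],\,t\in[t_*]}g_{s,t}\,\tau^{s,t}.$$
The coefficients have three properties.

* $\deg g_{s,t}\le-\min(s_*,t_*)$.
* The denominator of $g_{s,t}/b_{s,t}$ is a product of factors $\lambda+j$ and $A+j$. This holds because the product of the $b$'s along any path to $(s,t)$ is divisible by $b_{s,t}$.
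* $g_{s_*,t_*}=b_{s_*,t_*}/\big((\lambda)_{s_*}(A)_{t_*}\big)$, in Pochhammer notation.

Put $y_s=(\lambda+s)^2$, $z_t=(A+t)^2$, $F_1(y)=\prod_{s}(y-y_s)$ and $F_2(z)=\prod_t(z-z_t)$. Define
$$C(y,z)=\sum_{s,t}g_{s,t}\frac{F_1(y)F_2(z)}{(y-y_s)(z-z_t)}=F_1(y)F_2(z)\sum_{j,l\ge0}\frac{\mathcal C(\lambda^{2j}A^{2l})}{y^{j+1}z^{l+1}} .$$
The first expression is polynomial in $y,z$. The second shows that its coefficients are polynomial in the parameters. Set
$$C_{s,t}=C(y_s,z_t)=g_{s,t}F_1'(y_s)F_2'(z_t).$$
Property (iii) holds because $y_s=y_{s'}$, respectively $z_t=z_{t'}$, on the lines in question. Property (ii) follows from the symmetry of $\mathcal C$. The degree is at most $s_*+t_*-\min(s_*,t_*)$. The polynomial $b_{s,t}$ divides $C_{s,t}$ because it is coprime to every $\lambda+j$ and $A+j$. Finally, $F_1'(y_{s_*})F_2'(z_{t_*})$ is a nonzero constant times $(\lambda)_{s_*}(A)_{t_*}$. ∎

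Fix $m\in\Lambda_+$. In the $i$-th variable apply Lemma 4 with $(s_*,t_*)=(q_im_i,p_{i+1}m_{i+1})$, and substitute $A=A_i$. For $l\in[m_1]\times\dots\times[m_d]\subset\Lambda$, let $\tilde T_l$ be the resulting product, defined like $T_l$. Put
$$w_{i,j}=\prod_{j'\in[m_i]\setminus\{j\}}\big((\lambda_i+q_ij)^2-(\lambda_i+q_ij')^2\big),\qquad
\Phi_m=\sum_l\frac{\tilde T_l}{w_{1,l_1}\cdots w_{d,l_d}}.\tag{14}$$

The only possible poles of $\Phi_m$ lie on the hyperplanes $2\lambda_i+q_i(j+j')=0$. On such a hyperplane the nodes $(\lambda_i+q_ij)^2$ coincide in disjoint pairs. For each pair, $1/w_{i,j}$ and $1/w_{i,j'}$ have simple poles with opposite residues. The corresponding numerators agree, by Lemma 4(iii) in the variables $x_i$ and $x_{i-1}$. So the poles cancel and $\Phi_m$ is polynomial.

By Lemma 4(ii), $\Phi_m$ is even in each $\lambda_i$. By Lemma 4(i), its degree is at most $\Delta(m)$. Also $\prod_iw_{i,m_i}$ is a nonzero constant times
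$$\delta_m=\prod_{i=1}^d\prod_{j=0}^{m_i-1}(\lambda_i+q_ij).$$
After rescaling, (14) therefore defines a symmetry $Y_m$ of order at most $\Delta(m)$, with
$$Y_m\Psi=\delta_m^{-1}T_m+(\text{terms of lexicographically smaller weight}).$$
For $I\subseteq\operatorname{supp}m$, define
$$Y_{m,I}=\Big(\prod_{i\in I}\operatorname{ad}M_i\Big)Y_m .$$
Its order is at most $\Delta(m)+|I|$.

## 7. Proofs of Theorems B and C

Let $0\ne X\in\mathcal S$. By (12), $X\Psi=\sum_l f_lT_l$ with $f_l\in K$. Since $X\Psi$ is even, the set of $l$ with $f_l\neq0$ is invariant under sign changes of the coordinates. Its lexicographically largest element $m$ thus lies in $\Lambda_+$. Put $h=\delta_mf_m$, and call $(m,h)$ the *leading term* of $X$.

Let $P_m\subseteq P$ consist of the polynomials that are even in each $\lambda_i$ with $m_i=0$.

**Lemma 5.** We have $h\in P_m$ and $\deg h+\Delta(m)\le\operatorname{ord}X$.

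*Proof.* The operator $M_j-(\lambda_j+\text{const})^2$ preserves polynomial elements and raises their degree by at most one. This follows from $(M_j-\lambda_j^2)X'\Psi=[M_j,X']\Psi$ for $X'\in D$.

For each $l\ne m$ with $f_l\ne0$, choose an index $j=j(l)$ with $l_j\ne m_j$. Apply all the operators $M_j-(\lambda_j+q_jl_j)^2$ to $X\Psi$. Up to a nonzero constant, the result is
$$f_m\prod_{l}\big(2\lambda_{j}+q_{j}(m_{j}+l_{j})\big)\,T_m .$$
Comparing degrees gives $\deg f_m+\deg T_m\le\operatorname{ord}X$. By Lemma 3 this is the asserted inequality. Lemma 3 also shows that the denominator of $f_m$ divides the displayed product of linear factors, for every choice of the indices.

Fix $i$, and choose $j(l)\ne i$ whenever possible. Then $j(l)=i$ only if $l-m\in\mathbb Ze_i$. In that case $l_i\equiv m_i\pmod2$, because $l-m\in\Lambda$ and $p_i,q_i$ are coprime. Also $|l_i|\le m_i$, by maximality and sign symmetry. So the factors that involve $\lambda_i$ are distinct factors of $\delta_m$.

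This holds for every $i$, so $h\in P$. If $m_i=0$, then $T_m$ and $X\Psi$ are even in $\lambda_i$, and hence so is $h$. ∎

**Proof of Theorem B.** The leading term of $Y_{m,I}$ is
$$\Big(m,\ \prod_{i\in I}q_im_i(2\lambda_i+q_im_i)\Big).$$
By Lemma 5, its order is exactly $\Delta(m)+|I|$.

The top-degree parts of these polynomials are nonzero multiples of $\prod_{i\in I}\lambda_i$. So, as $I$ varies, they form a basis of $P_m$ over $Z=\mathbb C[E,\lambda_1^2,\dots,\lambda_d^2]$. Moreover, the expansion of any $h\in P_m$ in this basis uses only terms of degree at most $\deg h$.

Now let $X\in\mathcal S_{\le N}$ have leading term $(m,h)$. By Lemma 5, we can subtract a combination of operators $Y_{m,I}M^\beta$, each of order at most $N$, so as to lower the leading weight. The lexicographic order well-orders $\Lambda_+$, so this process terminates. This proves spanning. Linear independence follows by considering the largest $m$ in a relation. Counting the basis gives (2). ∎

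**Proof of Theorem C(1).** The hyperplanes $q_im_i=p_{i+1}m_{i+1}$, $1\le i<d$, cut $\mathbb R_{\ge0}^d$ into finitely many closed rational cones. By Gordan's lemma, the points of $\Lambda$ in each cone form a finitely generated monoid. Let $\mathcal B$ be the union of finite generating sets for these monoids. We take as generators
$$M_0,\dots,M_d\qquad\text{and}\qquad Y_{m,I}\quad(m\in\mathcal B,\ I\subseteq\operatorname{supp}m).$$

If $m,m'$ lie in the same cone, their shortest paths concatenate to shortest paths. Writing $qm'=(q_im_i')_i$, we get
$$T_m\circ T_{m'}=T_{m+m'},\qquad \Delta(m+m')=\Delta(m)+\Delta(m'),\qquad \delta_m(\lambda+qm')\,\delta_{m'}(\lambda)=\delta_{m+m'}(\lambda).$$
So if $X,X'$ have leading terms $(m,h)$ and $(m',h')$, then $XX'$ has leading term $(m+m',\,h(\lambda+qm')h'(\lambda))$.

Given $m\in\Lambda_+$ and $I\subseteq\operatorname{supp}m$, write $m$ as a sum of elements of $\mathcal B$ from one cone. Assign each $i\in I$ to one summand whose $i$-th coordinate is positive. The corresponding product of generators has total order $\Delta(m)+|I|$. Up to a nonzero factor, its leading term is $(m,\prod_{i\in I}(\lambda_i+\text{const}))$.

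The proof of Theorem B works with these products in place of the $Y_{m,I}$. Hence $\mathcal S_{\le N}$ is spanned by words of total order at most $N$. Reordering such a word changes it by an element of $\mathcal S_{\le N-1}$, so by induction ordered monomials suffice.

The associated graded algebra of $\mathcal S$ is thus commutative and finitely generated. It is therefore Noetherian and finitely presented, and both properties lift to $\mathcal S$. ∎

**Proof of Theorem C(2).** The algebra $\mathcal S_i$ consists of the symmetries with weights in $\Lambda\cap\mathbb Ze_i=2\mathbb Ze_i$. By the proof of Theorem B, it is spanned over $Z$ by the $Y_{m,I}$ with $m\in2\mathbb Z_{\ge0}e_i$. Since $Z\subseteq\mathcal S_i$ for all $i$, the span $\mathcal P$ of $\mathcal S_1\cdots\mathcal S_d$ is generated as a right $Z$-module by the products $Y_{m_1e_1,I_1}\cdots Y_{m_de_d,I_d}$.

Write $T_{m_1e_1}\circ\dots\circ T_{m_de_d}=u_mT_m$, where $u_m\in P$. With $I=\bigcup_j I_j$, such a product has leading term $(m,\,u_m\prod_{i\in I}q_im_i(2\lambda_i+q_im_i))$. For fixed $m$ these polynomials are independent over $Z$. Hence, if an element of $\mathcal P$ has leading term $(m,h)$, then $u_m$ divides $h$.

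Take the ladder symmetries $X_i\in\mathcal S_i$ given by $X_i\Psi=T_{2e_i}+T_{-2e_i}$. Put $m=2e_1+2e_2$ and $v=\lambda_1-A_1$. In $T_{2e_1}\circ T_{2e_2}$, the quantity $v$ first falls by $2p_2$ and then rises by $2q_1$. No other step is reversed. By (13),
$$u_m=u(v)=\prod_{0\le j<\min(p_2,q_1)}\big(a_1^2-(v-2p_2+2j+1)^2\big).$$
In the opposite order the same calculation gives $T_{2e_2}\circ T_{2e_1}=u\big(v+2\max(p_2,q_1)\big)T_m$.

So $X_2X_1$ has leading term $\big(m,\ \delta_m\,u(v+2\max(p_2,q_1))\big)$. The nonconstant polynomial $u(v)$ is coprime to $\delta_m$ and does not divide a nontrivial translate of itself. Therefore $X_2X_1\notin\mathcal P$. Since $X_1X_2\in\mathcal P$, we conclude that $[X_1,X_2]\notin\mathcal P$. ∎

## References

1. E. G. Kalnins, J. M. Kress, W. Miller Jr., *Superintegrability in a non-conformally-flat space*, J. Phys. A 46 (2013) 022002; arXiv:1211.1452.
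2. F. Tremblay, A. V. Turbiner, P. Winternitz, *An infinite family of solvable and integrable quantum systems on a plane*, J. Phys. A 42 (2009) 242001.
3. E. G. Kalnins, J. M. Kress, W. Miller Jr., *Families of classical subgroup separable superintegrable systems*, J. Phys. A 43 (2010) 092001.
4. E. G. Kalnins, J. M. Kress, W. Miller Jr., *Superintegrability and higher order constants for quantum systems*, arXiv:1002.2665.
5. E. G. Kalnins, J. M. Kress, W. Miller Jr., *A recurrence relation approach to higher order quantum superintegrability*, SIGMA 7 (2011) 031.
6. E. G. Kalnins, J. M. Kress, W. Miller Jr., *Extended Kepler–Coulomb quantum superintegrable systems in 3 dimensions*, arXiv:1210.8004.
7. C. Gonera, *Note on superintegrability of TTW model*, arXiv:1010.2915.
8. J. C. López Vieyra, A. V. Turbiner, *Tremblay–Turbiner–Winternitz (TTW) system at integer index k: polynomial algebras of integrals*, arXiv:2503.09502.
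9. A. V. Turbiner, J. C. López Vieyra, P. Winternitz, *Quantum two-dimensional superintegrable systems in flat space: exact-solvability, hidden algebra, polynomial algebra of integrals*, arXiv:2512.24045.
10. C. M. Chanu, L. Degiovanni, G. Rastelli, *Modified Laplace–Beltrami quantization of natural Hamiltonian systems with quadratic constants of motion*, arXiv:1608.07243.
11. E. G. Kalnins, J. M. Kress, W. Miller Jr., *Second order superintegrable systems in conformally flat spaces. III*, J. Math. Phys. 46 (2005) 103507.
12. S. Cremonesi, A. Hanany, A. Zaffaroni, *Monopole operators and Hilbert series of Coulomb branches of 3d N=4 gauge theories*, JHEP 01 (2014) 005.
13. A. Braverman, M. Finkelberg, H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional N=4 gauge theories, II*, Adv. Theor. Math. Phys. 22 (2018) 1071–1147.
14. K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.
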